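# A necessary and sufficient condition for Hölder solvability of the nonstationary Stokes system in Lipschitz and $C^1$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Hölder continuous boundary data give a solution of the nonstationary Stokes system in $C^{\alpha,\alpha/2}$. The criterion is a single condition on the normal component of the data. It holds in bounded $C^1$ domains of any dimension for $0<\alpha<1$, in planar Lipschitz domains for $0<\alpha\le 1/2$, and in three-dimensional Lipschitz domains for small $\alpha$. The initial velocity is only $C^\alpha$, the force lies in the scale-critical Morrey class, and the constants do not depend on the time interval. The same criterion with $\alpha=0$ gives a two-sided maximum modulus estimate.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with outer normal $\nu$, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We study

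$$
\partial_tu-\Delta u+\nabla p=\operatorname{div}F,\quad \operatorname{div}u=0\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=\phi,\quad u(0)=u_0. \tag{1.1}
$$

We always assume the compatibility conditions

$$
\operatorname{div}u_0=0,\qquad u_0|_{\partial\Omega}=\phi(0),\qquad \int_{\partial\Omega}\phi(t)\cdot\nu=0 .
$$

### 1.1. Previous results

Chang and Kang [CK] proved that (1.1), with an additional force $f$, has a solution in $C^{\alpha,\alpha/2}(\overline\Omega\times[0,T])$ under the following hypotheses, in which $\omega$ is a Dini modulus:

- $\partial\Omega$ is $C^2$;
- $u_0$ has modulus of continuity $r^\alpha\omega(r)$;
- $F,\phi\in C^{\alpha,\alpha/2}$, and $f$ is bounded and Dini continuous in $x$;
- $g=\phi\cdot\nu$ satisfies

$$
|g(P,t)-g(P,s)-g(Q,t)+g(Q,s)|\le C|t-s|^{\alpha/2}\omega(|P-Q|). \tag{1.2}
$$

They also showed that (1.2) cannot simply be dropped. In the half-space, Chang and Jin [CJ] obtained sufficient conditions involving Riesz transforms of the normal components of the data. To my knowledge these are the best previous results in this class.

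For the maximum modulus, Solonnikov [So] proved $\|u\|_\infty\le C\|\phi\|_\infty$ for tangential data in smooth domains. Chang and Choe [CC1, CC2] treated $C^2$ domains with $g$ Dini continuous in space or log-Dini continuous in time.

Most recent progress in rough domains concerns $\phi=0$. After Abe–Giga [AG] and Abe–Giga–Hieber [AGH], $L^\infty$ resolvent estimates for solenoidal forces were proved by Geng and Shen [GS] in $C^1$ and planar Lipschitz domains, and by Shen [Sh2] in three-dimensional Lipschitz domains. Maximal regularity is due to Breit and Gaudin [BG] under multiplier conditions on the boundary, and to Liang [Li] in $C^1$ domains. For $\phi\ne0$, Bai, Li and Su [BLS] study very weak solutions under multiplier conditions.

### 1.2. Results

A *solution* on a closed time interval $I$ is a divergence-free field $u\in C(\overline\Omega\times I)$ that takes its data pointwise and satisfies

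$$
\iint u\cdot(\partial_t\Phi+\Delta\Phi)=\iint F:\nabla\Phi
$$

for all divergence-free $\Phi\in C_c^\infty(\Omega\times\operatorname{int}I)$. Hölder norms include the supremum norm. Put

$$
\Omega(x,r)=\Omega\cap B(x,r),\qquad m(f;x,r)=\Big(r^{-n}\int_{\Omega(x,r)}|f|^2\Big)^{1/2}.
$$

**The forces.** Extend $F$ by zero in time. The Morrey class $\mathcal M^\alpha$ is defined by the norm

$$
\|F\|_{\mathcal M^\alpha}=\sup_{x\in\overline\Omega,\ t\in\mathbb R,\ 0<r\le\operatorname{diam}\Omega} r^{1-\alpha}\Big(r^{-2}\int_t^{t+r^2}m(F(s);x,r)^2\,ds\Big)^{1/2}.
$$

It contains $L^a_tL^b_x$ whenever $2/a+n/b\le1-\alpha$, and

$$
\|F\|_{\mathcal M^\alpha}\le C\min(T,1)^{(1-\alpha)/2}\|F\|_\infty . \tag{1.3}
$$

A force $f\in L^\infty_tL_x^{n/(2-\alpha)}$ equals $\operatorname{div}F$ with $F\in\mathcal M^\alpha$: take the gradient of its Newtonian potential. If $f$ is bounded, so is $F$.

**The exponents.** Let $\alpha_\Omega$ be the boundary Hölder exponent of the stationary system. That is, $\alpha_\Omega$ is the supremum of the $\beta\in(0,1)$, or $0$ if there are none, for which there is $C$ such that

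$$
m(v;x,\rho)\le C(\rho/r)^\beta m(v;x,r)\qquad(x\in\partial\Omega,\ 0<\rho\le r\le\operatorname{diam}\Omega) \tag{1.4}
$$

for every $H^1$ solution $v$ of the homogeneous stationary Stokes system in $\Omega(x,r)$ that vanishes on $\partial\Omega\cap B(x,r)$. It is known that

$$
\alpha_\Omega=1\ \text{ if }\partial\Omega\in C^1,\qquad \alpha_\Omega>\tfrac12\ \text{ if }n=2,\qquad \alpha_\Omega>0\ \text{ if }n=3 .
$$

Indeed, the stationary boundary $W^{1,q}$ estimate holds in these three cases for all $q\in(1,\infty)$, for some $q>4$, and for some $q>3$, respectively [GSS, BS, MW]. Its local form is recorded in [Sh2, Lemma 2.2 and its proof]. The Sobolev embedding then gives (1.4) with $\beta=1-n/q$.

**The criterion.** For a function $g$ on $\partial\Omega\times I$ with zero mean at each time, let $h(t)\in H^1(\Omega)$ solve $\Delta h(t)=0$, $\partial_\nu h(t)=g(t)$. For $0\le\alpha<1$ define

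$$
\langle g\rangle_\alpha=\sup\Big\{\frac{|\nabla h(x,t)-\nabla h(x,s)|}{|t-s|^{\alpha/2}}:\ x\in\Omega,\ s,t\in I,\ 0<|t-s|\le\delta(x)^2\Big\}.
$$

The restriction $|t-s|\le\delta(x)^2$ is essential, since in a rough domain $\nabla h$ can be unbounded even for smooth data.

**Theorem 1.** *Let $0<\alpha<\alpha_\Omega$, $u_0\in C^\alpha(\overline\Omega)$, $\phi\in C^{\alpha,\alpha/2}(\partial\Omega\times[0,T])$ and $F\in\mathcal M^\alpha$. Then (1.1) has at most one solution. It has a solution in $C^{\alpha,\alpha/2}(\overline\Omega\times[0,T])$ if and only if $\langle\phi\cdot\nu\rangle_\alpha<\infty$. In that case*

$$
\|u\|_{C^{\alpha,\alpha/2}}\le C\big(\|u_0\|_{C^\alpha}+\|\phi\|_{C^{\alpha,\alpha/2}}+\langle\phi\cdot\nu\rangle_\alpha+\|F\|_{\mathcal M^\alpha}\big), \tag{1.5}
$$

$$
\langle\phi\cdot\nu\rangle_\alpha\le C\big(\|u\|_{C^{\alpha,\alpha/2}}+\|F\|_{\mathcal M^\alpha}\big), \tag{1.6}
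$$

*where $C$ depends only on $\Omega$ and $\alpha$.*

**Theorem 2.** *Let $\alpha_\Omega>0$. Every solution of (1.1) with $u_0=0$ and $F=0$ satisfies*

$$
C^{-1}\|u\|_\infty\le\|\phi\|_\infty+\langle\phi\cdot\nu\rangle_0\le C\|u\|_\infty,\qquad C=C(\Omega). \tag{1.7}
$$

*For every continuous $\phi$ with $\phi(0)=0$ and $\phi\cdot\nu=0$, such a solution exists and is unique.*

Theorem 1 improves the theorem of [CK] in five ways.

1. Condition (1.2) is replaced by a strictly weaker one that is necessary and sufficient.
2. The boundary is $C^1$, or Lipschitz in the ranges above, instead of $C^2$.
3. The Dini assumptions on $u_0$ and $f$ are removed.
4. $F$ need not be continuous, or even bounded.
5. The constant does not depend on $T$.

Theorem 2 extends the maximum modulus estimate, for continuous solutions, to all $C^1$ domains and all Lipschitz domains with $n\le3$, and makes it two-sided. For general Lipschitz domains with $n\ge4$, both theorems are conditional on the stationary property $\alpha_\Omega>0$.

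### 1.3. Method

We subtract the stationary solution with boundary value $\phi(t)$ and decompose dyadically in the time frequency. At frequency $\ell^{-2}$ we prove a two-sided estimate for $L^2$ averages over balls of radius $\ell$ (Proposition 6). It holds in every Lipschitz domain in every dimension. Stationary regularity is needed only to turn such averages into pointwise bounds.

Localizing at a large multiple of $\ell$, and controlling the pressure through a Neumann problem, are ideas from [AG, AGH, GS]. The treatment of Neumann atoms follows Dahlberg and Kenig [DK]. The new tool is the pressure estimate of Lemma 4, which uses no boundary values of $\nabla u$ and allows the argument to close in $L^2$.

## 2. Preliminaries

By scaling, assume $\operatorname{diam}\Omega=1$. Let $L^2_\sigma$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)$, let $\mathbb P$ be the projection onto it, and let $V=H^1_0\cap L^2_\sigma$. Put $M_r(f)=\sup_{x\in\overline\Omega}m(f;x,r)$. Covering by balls gives

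$$
C^{-1}M_R(f)\le M_r(f)\le(R/r)^{n/2}M_R(f)\qquad(r\le R), \tag{2.1}
$$

$$
\int_{\Omega(x,\rho)\cap\{\delta<2s\}}|f|^2\le C\rho^{n-1}\max(s,R)\,M_R(f)^2\qquad(s,R\le\rho\le1). \tag{2.2}
$$

We use (2.1) without comment. We also use interior estimates, the trace inequality

$$
\int_{\partial\Omega}|f|^2+\frac1s\int_{\{\delta<s\}}|f|^2\le C\int_\Omega\big(|f|^2+|f||\nabla f|\big), \tag{2.3}
$$

and four classical facts, valid in all bounded Lipschitz domains.

**(F1) Local Nečas inequality.** There is $\kappa\ge2$ with the following property. If $q,G,v\in L^2(\Omega)$, $\nabla q=\operatorname{div}G+v$, $x\in\overline\Omega$, $r>0$, and $c$ is the mean of $q$ on $\Omega(x,r)$, then

$$
\|q-c\|_{L^2(\Omega(x,r))}\le C\big\||G|+\min(\delta,r)|v|\big\|_{L^2(\Omega(x,\kappa r))}.
$$

To see this, test with a Bogovskiĭ field [Ga, Ch. III] on a uniformly star-shaped domain between the two sets, or on $\Omega$ if $r$ is not small. Then apply Hardy's and Poincaré's inequalities to the test field. The case $G=0$ includes the local Poincaré inequality.

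**(F2) De Giorgi–Nash–Moser estimates.** Suppose $\int(\nabla h-z)\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Omega)$. For $R\le1$ and any constant $c$,

$$
\sup_{\Omega(x,R)}|h-c|\le C\big(m(h-c;x,2R)+R\|z\|_\infty\big).
$$

There is also $\sigma>0$ such that, if $z=0$ on $\Omega(x,\rho)$ and $R\le\rho\le1$,

$$
\|\nabla h\|_{L^2(\Omega(x,R))}\le C(R/\rho)^{n/2-1+\sigma}\|\nabla h\|_{L^2(\Omega(x,\rho))}.
$$

Both follow from the interior theory [GT, Ch. 8] by flattening and even reflection.

**(F3) The $L^2$ Neumann problem** [JK]. If $\psi\in H^1(\Omega)$ is harmonic and $\partial_\nu\psi\in L^2(\partial\Omega)$, then

$$
\int_{\{\delta<s\}}|\nabla\psi|^2\le Cs\|\partial_\nu\psi\|^2_{L^2(\partial\Omega)}.
$$

**(F4) The $L^2$ Dirichlet problem for the Stokes system** [FKV, MW]. For a Lipschitz field $g$ on $\partial\Omega$ with zero total flux, let $Sg\in H^1$ be the homogeneous stationary solution with trace $g$. Then

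$$
\int_{\{\delta<s\}}|Sg|^2\le Cs\|g\|^2_{L^2(\partial\Omega)}.
$$

A homogeneous stationary solution in $C(\overline\Omega)$ that vanishes on $\partial\Omega$ is zero.

The inequalities in (F3) and (F4) are immediate from the nontangential maximal function estimates in the cited works. If $\partial\Omega$ is disconnected, the fluxes through its components are removed by subtracting finitely many point sources placed outside $\overline\Omega$.

Finally, we use the standard **iteration lemma**. Let $\gamma<\beta$ be real. Suppose that a locally bounded function $O\ge0$ on $(0,\ell]$ satisfies, for all small $\theta$ and all $r\le\ell$,

$$
O(\theta r)\le C_0\theta^\beta O(r)+C_\theta B(r/\ell)^\gamma .
$$

Fix $\theta$ with $C_0\theta^\beta\le\theta^\gamma/2$. Then $O(r)\le C\big(B+\sup_{[\theta\ell,\ell]}O\big)(r/\ell)^\gamma$.

## 3. Estimates in an arbitrary Lipschitz domain

In this section functions may take values in a separable complex Hilbert space $H$. Products of two such functions are inner products in $H$. The $L^2$ inequalities above extend to this setting by expansion in an orthonormal basis.

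**Lemma 3.** *Let $\psi\in H^1(\Omega)$ solve $\Delta\psi=a\in L^2$, $\partial_\nu\psi=0$. For $x\in\overline\Omega$ and $\rho\le1$ put*

$$
E(x,\rho)=\big\||\nabla\psi|+\rho|a|\big\|_{L^2(\Omega(x,3\kappa\rho))}.
$$

*Then, for all $s>0$,*

$$
\int_{\Omega(x,2\rho)\cap\{\delta<s\}}|\nabla\psi|^2\le C\frac s\rho E(x,\rho)^2.
$$

*Proof.* Write $E=E(x,\rho)$. Let $\eta$ be a standard cutoff equal to $1$ on $B(x,2\rho)$ and supported in $B(x,3\rho)$. Let $c$ be the mean of $\psi$ on $\Omega(x,3\rho)$, and put $\psi_1=\eta(\psi-c)$. By Poincaré's inequality and (2.3), the functions $b=\Delta\psi_1$ and $\partial_\nu\psi_1=(\psi-c)\partial_\nu\eta$ satisfy

$$
\|b\|_2\le CE/\rho,\qquad \|\partial_\nu\psi_1\|^2_{L^2(\partial\Omega)}\le CE^2/\rho .
$$

Let $\psi_2$ be the Newtonian potential of $b1_\Omega$. Then $\|\nabla^2\psi_2\|_2\le C\|b\|_2$ and $\|\nabla\psi_2\|_{L^2(B(x,6\rho))}\le C\rho\|b\|_2$. At distance $d\ge6\rho$ from $x$ we have $|\nabla^i\psi_2|\le C\rho^{n/2}d^{2-n-i}\|b\|_2$ for $i=1,2$. Hence the right side of (2.3), with $f=\nabla\psi_2$, is at most $C\rho\|b\|_2^2\le CE^2/\rho$.

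This proves the required bound for $\psi_2$. It also shows that the harmonic function $\psi_1-\psi_2$ has Neumann data with squared $L^2$ norm at most $CE^2/\rho$. Apply (F3). ∎

**Lemma 4 (pressure).** *Let $\nabla q=\operatorname{div}G+v$ in $\Omega$, with $q,G\in L^2$ and $v\in L^2_\sigma$. For $0<\ell\le R\le1$ and $x_0\in\overline\Omega$,*

$$
\inf_c m(q-c;x_0,R)\le C(R/\ell)^{1/2}\mu,\qquad \mu:=M_R(G)+\ell M_R(v).
$$

*Proof.* Let $a$ be supported in $\Omega(x_0,R)$, with $\int a=0$ and $\|a\|_2=1$. By duality it suffices to prove $|\int qa|\le CR^{n/2}(R/\ell)^{1/2}\mu$. Solve $\Delta\psi=a$, $\partial_\nu\psi=0$.

*Step 1: an identity.* Choose a maximal $\ell$-separated set $\{x_i\}\subset\overline\Omega$ and a partition of unity $\zeta_i$ on $\overline\Omega$, with $\zeta_i$ supported in $B(x_i,2\ell)$ and $|\nabla\zeta_i|\le C/\ell$. Let $c_i$ be the mean of $q$ on $\Omega(x_i,2\ell)$, and put $\tilde q=\sum c_i\zeta_i$. Then

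$$
q-\tilde q=\sum(q-c_i)\zeta_i,\qquad \nabla\tilde q=\sum(c_i-q)\nabla\zeta_i .
$$

By (F1) and bounded overlap, the function

$$
e=|G|+\ell|v|+|q-\tilde q|+\ell|\nabla\tilde q|
$$

satisfies $M_R(e)\le C\mu$.

Let $\chi=\min(1,(\delta/\ell-1)_+)$. Test the equation for $q$ with $\chi\nabla\psi\in H^1_0$, and test the equation for $\psi$ with $(1-\chi)\tilde q$. Using $\int v\cdot\nabla\psi=0$, we get

$$
\int qa=\int G:\nabla(\chi\nabla\psi)+\int(1-\chi)(v-\nabla\tilde q)\cdot\nabla\psi+\int(q-\tilde q)\big((1-\chi)a-\nabla\chi\cdot\nabla\psi\big).
$$

Therefore

$$
\Big|\int qa\Big|\le CR^{n/2}\mu+C\int e\Psi,\qquad \Psi=\ell^{-1}|\nabla\psi|1_{\{\delta<2\ell\}}+|\nabla^2\psi|1_{\{\delta>\ell\}}. \tag{3.1}
$$

*Step 2: one ball.* We claim that, for $x\in\overline\Omega$ and $R\le\rho\le1$,

$$
\int_{\Omega(x,\rho)}e\Psi\le C\mu\rho^{n/2-1}E(x,\rho)\Big((R/\ell)^{1/2}+\log\frac\rho R\Big). \tag{3.2}
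$$

Split $\Omega(x,\rho)$ into layers indexed by $s=\ell,2\ell,4\ell,\dots$ with $s\le\rho$, and a remainder contained in $\{\delta>\rho\}$. The first layer is $\{\delta<2\ell\}$, and the others are $\{s\le\delta<2s\}$.

By Lemma 3 and the interior $H^2$ estimate, the $L^2$ norm of $\Psi$ on layer $s$ is at most $C(s\rho)^{-1/2}E(x,\rho)$. By (2.2), this layer contributes at most

$$
C\mu\rho^{n/2-1}E(x,\rho)\max(1,R/s)^{1/2}.
$$

On the remainder, the $L^2$ norms of $\Psi$ and $e$ are at most $CE(x,\rho)/\rho$ and $C\mu\rho^{n/2}$. Summation proves (3.2).

*Step 3: decay and summation.* For $\Xi\in L^2$ write $\nabla\zeta=\Xi-\mathbb P\Xi$. Then

$$
\Big|\int\nabla\psi\cdot\Xi\Big|=\Big|\int a\zeta\Big|\le CR\|\nabla\zeta\|_{L^2(\Omega(x_0,\kappa R))}.
$$

Thus $\|\nabla\psi\|_2\le CR$. Taking $\Xi$ supported outside $B(x_0,\kappa\rho)$ and using (F2), we also obtain

$$
\|\nabla\psi\|_{L^2(\Omega\setminus B(x_0,\kappa\rho))}\le CR(R/\rho)^{n/2-1+\sigma}\qquad(\rho\ge R).
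$$

Put $\rho_i=2^iR$, $U_0=\Omega(x_0,8\kappa R)$, and $U_i=\{x\in\Omega:4\kappa\rho_i\le|x-x_0|<8\kappa\rho_i\}$ for $i\ge1$. Each nonempty $U_i$ is covered by at most $C$ balls $B(x,\rho_i)$ with $x\in U_i$, and then $\rho_i\le1$. For $i\ge1$, the ball $B(x,3\kappa\rho_i)$ misses $B(x_0,\kappa\rho_i)$. So in all cases $E(x,\rho_i)\le CR\,2^{-i(n/2-1+\sigma)}$. By (3.2),

$$
\int e\Psi\le C\mu R^{n/2}\sum_{i\ge0}2^{-i\sigma}\big((R/\ell)^{1/2}+i\big)\le C\mu R^{n/2}(R/\ell)^{1/2}.
$$

Together with (3.1), this proves the lemma. ∎

**Lemma 5.** *There is $\varepsilon=\varepsilon(\Omega)\in(0,1)$ with the following property. Let $z\in L^2(\Omega)$ be divergence-free and let $\nabla h=z-\mathbb Pz$. Then, for all $R>0$,*

$$
M_R(\nabla h)\le C\Big(M_R(z)+\sup_{\{\delta\ge\varepsilon R\}}|\nabla h|\Big), \tag{3.3}
$$

*where an empty supremum is $0$. If $H=\mathbb C$ and $R\le1$, then also*

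$$
|\nabla h(x)|\le C\big(1+R/\delta(x)\big)\big(M_R(\nabla h)+\|z\|_\infty\big). \tag{3.4}
$$

*Proof.* We have $\int(\nabla h-z)\cdot\nabla\zeta=0$ for all $\zeta\in H^1$. Take $\zeta=\eta^2(h-c)$ with a cutoff $\eta$, and then apply (F1) with $G=0$ and $v=\nabla h$. This gives

$$
\begin{aligned}
m(\nabla h;x,R)&\le CM_R(z)+CR^{-1}m(h-c;x,2R)\\
&\le CM_R(z)+C\varepsilon M_R(\nabla h)+C\sup_{\{\delta\ge\varepsilon R\}}|\nabla h|.
\end{aligned}
$$

For small $\varepsilon$ we obtain (3.3).

By (F2) and Poincaré's inequality, the oscillation of $h$ on $\Omega(x,R)$ is at most $CR(M_R(\nabla h)+\|z\|_\infty)$. Since $h$ is harmonic, (3.4) follows. ∎

**Proposition 6.** *Let $0<\ell\le1$, and let $L$ be an operator on $H$ with*

$$
\|L\|\le6\ell^{-2},\qquad \operatorname{Im}(L\xi,\xi)_H\ge\tfrac14\ell^{-2}|\xi|^2 . \tag{3.5}
$$

*Let $w\in V$ and $F,z\in L^2$ be $H$-valued, with $\operatorname{div}z=0$, and put $y=\mathbb Pz$. Suppose that, for some $q\in L^2$,*

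$$
L(w+y)-\Delta w+\nabla q=\operatorname{div}F .
$$

*Then, with $C=C(\Omega)$,*

$$
M_\ell(w)+\ell M_\ell(\nabla w)\le C\big(M_\ell(y)+\ell M_\ell(F)\big), \tag{3.6}
$$

$$
M_\ell(y)\le C\big(M_\ell(w)+M_\ell(z)+\ell M_\ell(F)\big). \tag{3.7}
$$

*Proof.* Let $R=N\ell$, where $N\ge1$ will depend only on $\Omega$. If $R>1$, then $M_\ell$ is comparable to the $L^2$ norm. In that case (3.6) follows by testing with $w$, and (3.7) follows from $\|y\|_2\le\|z\|_2$.

Assume $R\le1$. The constants below do not depend on $N$. Put

$$
X=\ell^{-1}M_R(w)+M_R(\nabla w),\qquad D=\ell^{-1}M_R(y)+M_R(F).
$$

Apply Lemma 4 with $G=\nabla w+F$ and $v=-L(w+y)$. For every $x\in\overline\Omega$ there is $c$ with

$$
m(q-c;x,R)\le CN^{1/2}(X+D). \tag{3.8}
$$

Let $\eta$ be a cutoff equal to $1$ on $B(x,R/2)$ and supported in $B(x,R)$. Set $\mathcal I=\int\eta^2(Lw\cdot w+|\nabla w|^2)$. Taking first the imaginary part and then the real part, (3.5) gives

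$$
\int\eta^2\big(\ell^{-2}|w|^2+|\nabla w|^2\big)\le C|\mathcal I|.
$$

Testing the equation with $\eta^2w$ and using (3.8),

$$
\begin{aligned}
|\mathcal I|&\le C\int_{\Omega(x,R)}\Big(\frac{|\nabla w|+|q-c|+|F|}{R}\,|w|+|F||\nabla w|+\frac{|y||w|}{\ell^2}\Big)\\
&\le CR^n\big(N^{-1/2}X^2+DX\big).
\end{aligned}
$$

Taking the supremum over $x$ gives $X^2\le C(N^{-1/2}X^2+DX)$. Since $X$ is finite,

$$
X\le CD\quad\text{for all sufficiently large }N. \tag{3.9}
$$

For the converse, write $\nabla h=z-y=(w+z)-(w+y)$. Let $\delta(x)\ge\varepsilon R$, and let $\zeta$ be a radial mollifier of radius $\varepsilon R/2$ centered at $x$. By (3.5), $|\xi|\le4\ell^2|L\xi|$. Testing the equation with $\zeta$ and using (3.8) and (3.9) therefore gives

$$
\Big|\int\zeta\,(w+y)\Big|\le C\ell^2R^{-1}N^{1/2}D=CN^{-1/2}\ell D .
$$

By the mean value property, $\nabla h(x)=\int\zeta\nabla h$. So (3.3) yields

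$$
M_R(y)\le M_R(z)+M_R(\nabla h)\le C\big(M_R(w)+M_R(z)\big)+CN^{-1/2}\big(M_R(y)+\ell M_R(F)\big).
$$

Fix $N$ so large that (3.9) holds and $M_R(y)$ can be absorbed. For this $N$, the norms $M_R$ and $M_\ell$ are comparable, which proves both estimates. ∎

## 4. Two stationary lemmas

From now on fix $0<\alpha<\beta<\alpha_\Omega$. The next lemma is due to Shen [Sh1] for $n=3$. We include a short derivation from (1.4).

**Lemma 7.** *The operator $S$ extends to continuous fields $g$ with zero flux. The extension satisfies $Sg\in C(\overline\Omega)$, $Sg=g$ on $\partial\Omega$, and*

$$
\|Sg\|_\infty\le C\|g\|_\infty,\qquad\|Sg\|_{C^\alpha}\le C\|g\|_{C^\alpha}.
$$

*Moreover $Sg-\mathbb PSg=\nabla h$, where $h$ is harmonic and $\partial_\nu h=g\cdot\nu$.*

*Proof.* First let $g$ be Lipschitz. Fix $x\in\partial\Omega$, a small $r$, and a constant vector $c$. Put $b=\sup_{\partial\Omega\cap B(x,2r)}|g-c|$.

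There is a Lipschitz field $g_1$ with zero flux, supported in $B(x,2r)$, equal to $g-c$ in $B(x,r)$, and bounded by $Cb$. To construct it, cut off $g-c$, and correct the flux by a bump in $B(x,2r)\setminus B(x,r)$ pointing in the vertical direction of a boundary chart.

By (F4), $m(Sg_1;x,r)\le Cb$. Applying (1.4) to $Sg-c-Sg_1$ gives

$$
m(Sg-c;x,\theta r)\le C\theta^\beta m(Sg-c;x,r)+C_\theta b .
$$

Also $\|Sg\|_2\le C\|g\|_\infty$ by (F4). Iteration with $c=0$ and with $c=g(x)$ gives, for all $r\le1$,

$$
m(Sg;x,r)\le C\|g\|_\infty,\qquad m(Sg-g(x);x,r)\le Cr^\alpha\|g\|_{C^\alpha}.
$$

Interior estimates now give $|Sg|\le C\|g\|_\infty$ and $|\nabla Sg|\le C\delta^{\alpha-1}\|g\|_{C^\alpha}$. These imply both bounds. The last assertion follows from $\int_\Omega Sg\cdot\nabla\zeta=\int_{\partial\Omega}(g\cdot\nu)\zeta$.

In general, approximate $g$ uniformly by Lipschitz fields with zero flux, with comparable $C^\alpha$ norms if $g\in C^\alpha$. ∎

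Extend $w\in V$ by zero to $\mathbb R^n$, and put

$$
O_r(w)=\sup_{x\in\overline\Omega}o(w;x,r),\qquad o(w;x,r)=\inf_c\Big(r^{-n}\int_{B(x,r)}|w-c|^2\Big)^{1/2}.
$$

**Lemma 8.** *Let $w\in V$ solve $-\Delta w+\nabla q=\operatorname{div}F+f$, with $F,f\in L^2$.*

*(a) For $0<r,\theta\le1$,*

$$
O_{\theta r}(w)\le C\theta^\beta O_r(w)+C_\theta\big(rM_r(F)+r^2M_r(f)\big).
$$

*(b) Let $\ell\le1$, and let $i\ge1$ be an integer. Suppose that, for all $r\le\ell$,*

$$
M_\ell(w)\le B,\qquad rM_r(F)\le B(r/\ell)^\alpha,\qquad \ell^2M_r(f)\le B(\ell/r)^i .
$$

*Then $M_r(w)\le CB(\ell/r)^{i-1}$ for $r\le\ell$. If $i=1$, then $\|w\|_\infty+\ell^\alpha[w]_{C^\alpha(\mathbb R^n)}\le CB$.*

*Proof.* (a) Fix $x$. By Lax–Milgram, solve the same system among the divergence-free fields in $H^1_0(\Omega(x,r))$. The solution $w'$ satisfies $m(w';x,r)\le C(rM_r(F)+r^2M_r(f))$. It remains to show that the homogeneous solution $v=w-w'$ satisfies

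$$
o(v;x,\rho)\le C(\rho/r)^\beta o(v;x,r)\qquad(\rho\le r/4).
$$

If $\delta(x)\ge r/4$, this is an interior estimate. Otherwise $v$ vanishes on a fixed fraction of $B(x,r)$, so $m(v;x,r)\le Co(v;x,r)$. For $\rho\ge\delta(x)$, apply (1.4) at a nearest boundary point, with radii $2\rho$ and $r/2$. For $\rho<\delta(x)$, combine the case $\rho=\delta(x)$ with the interior estimate.

(b) By (a) and iteration, $O_r(w)\le CB(r/\ell)^\gamma$, where $\gamma=\alpha$ if $i=1$ and $\gamma=1-i$ if $i\ge2$. Summing the differences of the means over concentric dyadic balls gives the bound on $M_r(w)$. For $i=1$, Campanato's theorem gives the Hölder bound. ∎

## 5. The problem on the whole time axis

Let $\phi$ be bounded and continuous on $\partial\Omega\times\mathbb R$, with zero flux, and let $F\in\mathcal M^\alpha$ on $\Omega\times\mathbb R$. Put

$$
z(t)=S\phi(t),\qquad y=\mathbb Pz=z-\nabla h .
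$$

By Lemma 7, $h$ is the function that defines $\langle\phi\cdot\nu\rangle_\alpha$. All convolutions below are in time, and $M_r^*(f)=\sup_tM_r(f(t))$.

Let $k$ be a Schwartz function and $k^{(\ell)}(t)=\ell^{-2}k(t/\ell^2)$. Splitting the time axis into intervals of length $r^2$ gives

$$
rM_r^*(k^{(\ell)}*F)\le C_k\,r^\alpha\|F\|_{\mathcal M^\alpha}\qquad(r\le\ell\le1). \tag{5.1}
$$

Let $\mathcal A:V\to V'$ be the Stokes operator. Its semigroup on $V'$ decays exponentially. Define

$$
W[k](t)=\int_0^\infty e^{-s\mathcal A}f_k(t-s)\,ds,\qquad f_k=\operatorname{div}(k*F)-k'*y .
$$

All time derivatives of $f_k$, and hence of $W[k]$, are bounded in $V'$. The equation $\partial_tW+\mathcal AW=f_k$ then shows that all time derivatives of $W[k]$ are bounded in $V$. By exponential decay, $W[k]$ is the only solution with this property. Also $W[k*\tilde k]=k*W[\tilde k]$.

**Lemma 9.** *If $u$ is a bounded solution on $\mathbb R$ with data $\phi,F$, then $k*(u-z)=W[k]$. If the data vanish for $t\le t_0$, then so does $u$.*

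*Proof.* The field $U(t)=k*(u-z)(t)$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. It solves the stationary system in distributions, with right side $\operatorname{div}(k*F)-k'*u$.

By (5.1) and Lemma 8(b), the variational solution with this right side is also continuous and vanishes on $\partial\Omega$. By the uniqueness in (F4), the two coincide. Thus $U$ is bounded in $V$. Replacing $k$ by its derivatives, so are all time derivatives of $U$. Since $\partial_tU+\mathcal AU=f_k$, we have $U=W[k]$.

For the last assertion, let $k$ run through mollifiers supported in $t>0$. ∎

### Dyadic pieces

Choose a real even Schwartz function $P$ with $\widehat P=1$ on $[-2,2]$ and $\operatorname{supp}\widehat P\subset[-4,4]$. Define $k$ by

$$
\widehat k(\lambda)=\big(\widehat P(\lambda)-\widehat P(4\lambda)\big)1_{\{\lambda>0\}},
$$

so that $\operatorname{supp}\widehat k\subset[\frac12,4]$. Put $\ell_j=2^{-j}$, $P_j=P^{(\ell_j)}$, $k_0=P$, and $k_j=k^{(\ell_j)}$ for $j\ge1$. Then

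$$
P_J=k_0+2\operatorname{Re}\sum_{j=1}^Jk_j .
$$

Write $w_j=W[k_j]$, and write $z_j,y_j,h_j,F_j$ for the convolutions with $k_j$.

We use Bernstein's inequality. If $f$ has time spectrum in $\operatorname{supp}\widehat k_j$, then $\sup_t\|\partial_tf\|\le C\ell_j^{-2}\sup_t\|f\|$ for each of our spatial norms, and also at a fixed point $x$. For $j\ge1$ the reverse inequality holds too. Both follow by convolution with a rescaled Schwartz function.

**Lemma 10.** *For $j\ge0$ and $\ell=\ell_j$,*

$$
\|w_j\|_\infty+\ell^\alpha\sup_t[w_j(t)]_{C^\alpha}+\ell M_\ell^*(\nabla w_j)\le C\big(M_\ell^*(y_j)+\|z_j\|_\infty+\ell^\alpha\|F\|_{\mathcal M^\alpha}\big), \tag{5.2}
$$

$$
M_\ell^*(y_j)\le C\big(\|w_j\|_\infty+\|z_j\|_\infty+\ell^\alpha\|F\|_{\mathcal M^\alpha}\big). \tag{5.3}
$$

*Proof.* Let $B$ be the bracket on the right of (5.2). We first prove (5.3) and

$$
M_\ell^*(w_j)+\ell M_\ell^*(\nabla w_j)\le CB. \tag{5.4}
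$$

For $j=0$ these follow from $\|y_0(t)\|_2\le\|z_0(t)\|_2$ and the construction of $W[k_0]$.

Let $j\ge1$. Define a weight $\varrho$ as the convolution of $e^{-|\tau|}$ with $\tau^{-2}\sin^2(\tau/8)$. Then

$$
\varrho\asymp(1+\tau^2)^{-1},\qquad|\varrho'|\le\varrho,\qquad\operatorname{supp}\widehat\varrho\subset[-\tfrac14,\tfrac14].
$$

Let $H$ be the Hilbert space of functions $\xi$ with $|\xi|_H=\|\varrho\xi\|_{L^2(\mathbb R)}<\infty$ and $\operatorname{supp}\widehat\xi\subset[\frac12,4]$. For $\xi\in H$, the spectrum of $\varrho\xi$ lies in $[\frac14,\frac{17}4]$. From $\varrho\xi'=(\varrho\xi)'-\varrho'\xi$ and Plancherel's theorem,

$$
|\xi'|_H\le6|\xi|_H,\qquad \operatorname{Im}(\xi',\xi)_H=\operatorname{Im}\int(\varrho\xi)'\,\overline{\varrho\xi}\ge\tfrac14|\xi|_H^2,\qquad|\xi(0)|\le C|\xi|_H .
$$

So $L=\ell^{-2}\,d/d\tau$ satisfies (3.5).

Fix $t_0$ and substitute $t=t_0+\ell^2\tau$. Then $w_j,y_j,z_j,F_j$ become $H$-valued functions of $x$ that satisfy the equation of Proposition 6. For each of them, and for $\nabla w_j$, the $H$-valued $M_\ell$ norm is at most $CM_\ell^*$ and controls the scalar $M_\ell$ norm at time $t_0$. Proposition 6 and (5.1) give (5.3) and (5.4).

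Now let $j\ge0$. At each time, $w_j$ solves the stationary system with right side $\operatorname{div}F_j+f$, where $f=-\partial_t(w_j+z_j)$. By Bernstein's inequality,

$$
\ell^2M_r^*(f)\le C\big(M_r^*(w_j)+B\big).
$$

By (5.4), $M_r^*(w_j)\le CB(\ell/r)^n$ for $r\le\ell$. Apply Lemma 8(b) successively with $i=n,n-1,\dots,1$, using (5.1) for $F_j$. This gives (5.2). ∎

**Proposition 11.** *Let $\phi\in C^{\alpha,\alpha/2}(\partial\Omega\times\mathbb R)$ have zero flux, and let $F\in\mathcal M^\alpha$.*

*(i) If $K=\|\phi\|_{C^{\alpha,\alpha/2}}+\langle\phi\cdot\nu\rangle_\alpha+\|F\|_{\mathcal M^\alpha}$ is finite, there is a solution on $\mathbb R$ with $\|u\|_{C^{\alpha,\alpha/2}}\le CK$.*

*(ii) Every solution $u\in C^{\alpha,\alpha/2}(\overline\Omega\times\mathbb R)$ satisfies (1.6).*

*Proof.* (i) Lemma 7, applied to $\phi(t)$ and to $\phi(t)-\phi(s)$, gives $\|z\|_{C^{\alpha,\alpha/2}}\le CK$.

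If $|t-s|\le\ell^2$, apply (3.3) to $z(t)-z(s)$ with $R=\ell/\varepsilon$. Only points with $\delta\ge\ell$ enter the supremum, so $M_\ell(y(t)-y(s))\le CK\ell^\alpha$. Subdividing longer time intervals, we get for all $s,t$

$$
M_\ell(y(t)-y(s))\le CK\ell^\alpha\big(1+|t-s|/\ell^2\big).
$$

Since $\int k_j=0$ for $j\ge1$, and the case $j=0$ is immediate,

$$
M_{\ell_j}^*(y_j)+\|z_j\|_\infty\le CK\ell_j^\alpha\qquad(j\ge0). \tag{5.5}
$$

By (5.2), $\|w_j\|_\infty\le CK\ell_j^\alpha$. Hence $W_J=W[P_J]$ converges uniformly to a continuous field $w$ that vanishes on $\partial\Omega$ and satisfies $\|w\|_\infty\le CK$. Moreover,

$$
\|w-W_J\|_\infty\le CK\ell_J^\alpha,\qquad\|\partial_tW_J\|_\infty+\|\partial_t(P_J*z)\|_\infty\le CK\ell_J^{\alpha-2}. \tag{5.6}
$$

The field $P_J*z+W_J$ solves the Stokes system with force $\operatorname{div}(P_J*F)$. So its limit $u=z+w$ is a solution with data $\phi,F$. Choosing $\ell_J^2\asymp\min(1,|t-s|)$ in (5.6) gives $|w(x,t)-w(x,s)|\le CK|t-s|^{\alpha/2}$.

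For the spatial estimate, fix $t$ and $r\le1$, and choose $J$ with $\ell_J/2<r\le\ell_J$. Apply Lemma 8(a) to $W_J(t)$, with $P_J*F$ in place of $F$ and $f=-\partial_t(W_J+P_J*z)$. By (5.1) and (5.6),

$$
O_{\theta r}(w(t))\le C\theta^\beta O_r(w(t))+C_\theta Kr^\alpha .
$$

Iteration and Campanato's theorem give $[w(t)]_{C^\alpha}\le CK$.

(ii) Now let $K=\|u\|_{C^{\alpha,\alpha/2}}+\|F\|_{\mathcal M^\alpha}$. By Lemmas 7 and 9, $\|z_j\|_\infty+\|w_j\|_\infty\le CK\ell_j^\alpha$. Then (5.3) and (3.4) give

$$
|\nabla h_j(x,t)|\le CK\ell_j^\alpha\big(1+\ell_j/\delta(x)\big).
$$

The function $\nabla h(x,\cdot)$ is bounded and continuous, so its dyadic expansion converges pointwise. If $r=|t-s|^{1/2}\le\delta(x)$, Bernstein's inequality gives

$$
|\nabla h(x,t)-\nabla h(x,s)|\le CK\sum_{\ell_j\le r}\ell_j^\alpha+CK\sum_{\ell_j>r}\frac{r^2}{\ell_j^2}\,\ell_j^\alpha\,\frac{\ell_j}{r}\le CKr^\alpha,
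$$

because $0<\alpha<1$. ∎

## 6. Proofs of the theorems

**An extension.** Let $a\in C(\overline\Omega)$ be divergence-free with zero flux. Put $b=a-S(a|_{\partial\Omega})$, extended by zero. Then $b$ is continuous on $\mathbb R^n$. It is also divergence-free there: cutting off a test function in $\{\delta<s\}$ produces an error $O(\sup_{\{\delta<s\}}|b|)$, which tends to zero. Using the heat semigroup of $\mathbb R^n$, define

$$
\mathcal Ea(t)=S(a|_{\partial\Omega})+e^{|t|\Delta}b,\qquad F_a=-2\,1_{\{t<0\}}\nabla e^{|t|\Delta}b .
$$

Then $\mathcal Ea$ is bounded and continuous, equals $a$ at $t=0$, and solves the unforced system for $t\ge0$.

If $a\in C^\alpha$, then $\|b\|_{C^\alpha(\mathbb R^n)}\le C\|a\|_{C^\alpha}$, so $|F_a|\le C|t|^{(\alpha-1)/2}\|a\|_{C^\alpha}$. In this case $\mathcal Ea$ is a Hölder solution on $\mathbb R$ with force $\operatorname{div}F_a$. Using Proposition 11(ii) for the last term, we obtain

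$$
\|\mathcal Ea\|_{C^{\alpha,\alpha/2}}+\|F_a\|_{\mathcal M^\alpha}+\langle\mathcal Ea\cdot\nu\rangle_\alpha\le C\|a\|_{C^\alpha}. \tag{6.1}
$$

Solutions that agree at a common endpoint can be joined. So a solution $u$ on $[0,T]$ with $u_0\in C^\alpha$ extends to a bounded solution $\tilde u$ on $\mathbb R$, with force $\operatorname{div}(F+F_{u_0})$. We take $\mathcal Eu_0(t)$ for $t<0$ and $\mathcal E[u(T)](t-T)$ for $t>T$.

### Proof of Theorem 1

For uniqueness, extend the difference of two solutions in this way and apply Lemma 9 with $t_0=T$.

If $u\in C^{\alpha,\alpha/2}$ is a solution, apply Proposition 11(ii) to $\tilde u$. By (6.1), this gives (1.6).

Conversely, suppose $\langle\phi\cdot\nu\rangle_\alpha<\infty$. The field $\phi_1=\phi-\mathcal Eu_0|_{\partial\Omega}$ vanishes at $t=0$. Extend it by zero for $t<0$ and by $\phi_1(T)$ for $t>T$. This increases neither its Hölder norm nor $\langle\phi_1\cdot\nu\rangle_\alpha$.

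By (6.1) and Proposition 11(i), there is a solution $U$ on $\mathbb R$ with data $\phi_1,F$, whose Hölder norm is bounded by the right side of (1.5). By Lemma 9, $U(0)=0$. Thus $u=\mathcal Eu_0+U$ solves (1.1) and satisfies (1.5). No constant depends on $T$. ∎

### Proof of Theorem 2

Fix any $\alpha\in(0,\alpha_\Omega)$.

*Step 1: solutions on $\mathbb R$.* Let $u$ be a bounded solution on $\mathbb R$ with $F=0$, and put

$$
K=\|\phi\|_\infty+\sup_jM^*_{\ell_j}(y_j).
$$

By Lemma 9 and (5.3), $K\le C\|u\|_\infty$. The proof of (5.5) applies with exponent $0$ and gives

$$
K\le C\big(\|\phi\|_\infty+\langle\phi\cdot\nu\rangle_0\big).
$$

Fix $x\in\Omega$, write $\delta=\delta(x)$, and choose $J$ with $\ell_{J+1}<\delta\le\ell_J$. We claim that

$$
\big|u-(\nabla h-P_J*\nabla h)\big|(x,t)\le CK . \tag{6.2}
$$

With $v=u-\nabla h$, the field inside the absolute value equals $P_J*u+(v-P_J*v)$. Since $w_j$ vanishes on the boundary, (5.2) gives $|w_j(x,t)|\le CK(\delta/\ell_j)^\alpha$. Summing over $j\le J$ and adding $P_J*z$, we get $|P_J*u|(x,t)\le CK$.

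For $j>J$, the field $v_j=k_j*v=w_j+y_j$ lies in $L^2_\sigma$ and satisfies

$$
\partial_tv_j=\Delta w_j-\nabla q_j,
$$

where $q_j$ is harmonic. Apply Lemma 4 with $R=\delta$ and $\ell=\ell_j$. By (5.2) and Bernstein's inequality, $\mu\le CK/\ell_j$. Hence

$$
|\nabla q_j(x,t)|\le CK\,\delta^{-1}\ell_j^{-1}(\delta/\ell_j)^{1/2}.
$$

Both $w_j+z_j$ and $z_j$ are bounded by $CK$. The field $\Delta(w_j+z_j)$ solves the heat equation, and $\Delta z_j$ is harmonic. Interior estimates therefore give $|\Delta w_j(x,t)|\le CK\delta^{-2}$.

By the reverse Bernstein inequality, $|v_j(x,t)|\le CK(\ell_j/\delta)^{1/2}$. Summing over $j>J$ proves (6.2).

Subdividing time intervals into steps of length at most $\delta^2$ shows that $|\nabla h-P_J*\nabla h|(x,t)\le C\langle\phi\cdot\nu\rangle_0$. With (6.2), this gives the first inequality in (1.7).

Conversely, (6.2) gives $|\nabla h-P_J*\nabla h|(x,t)\le C\|u\|_\infty$. By (3.4),

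$$
|\partial_t(P_J*\nabla h)(x,t)|\le CK\sum_{j\le J}\ell_j^{-2}\,\frac{\ell_j}\delta\le CK\delta^{-2}.
$$

These two bounds give $\langle\phi\cdot\nu\rangle_0\le C\|u\|_\infty$.

*Step 2: the interval $[0,T]$.* The second inequality in (1.7) follows by applying Step 1 to $\tilde u$.

For the first, extend $\phi$ by zero for $t<0$ and by $\phi(T)$ for $t>T$. Let $\zeta\ge0$ be a mollifier supported in $t>0$. There is a bounded unforced solution $u^\zeta$ on $\mathbb R$ with boundary value $\zeta*\phi$. Namely, add to $\zeta*z$ the solution from Proposition 11(i) with zero boundary value and the bounded force $-\zeta'*z$. By Step 1,

$$
\|u^\zeta\|_\infty\le C\big(\|\phi\|_\infty+\langle\phi\cdot\nu\rangle_0\big).
$$

By Lemma 9, $u^\zeta=\zeta*\tilde u$ for $t\le T$. Letting $\zeta$ tend to the Dirac mass proves (1.7).

Finally, let $\phi$ be continuous and tangential, with $\phi(0)=0$. Step 1 gives $\|u^{\zeta_1}-u^{\zeta_2}\|_\infty\le C\|\zeta_1*\phi-\zeta_2*\phi\|_\infty$. So the fields $u^\zeta$, which vanish for $t\le0$, converge uniformly to a solution. Uniqueness follows from (1.7). ∎

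## 7. Consequences and examples

Write $g=\phi\cdot\nu$.

**Corollary 12.** *Let the data be as in Theorem 1.*

*(a) If $\partial\Omega\in C^2$, condition (1.2) implies $\langle g\rangle_\alpha<\infty$.*

*(b) In any Lipschitz domain, $g\in C^{(1+\alpha)/2}([0,T];L^\infty(\partial\Omega))$ implies $\langle g\rangle_\alpha<\infty$.*

*(c) If $\partial\Omega\in C^1$, then without any further condition there is a solution, and it lies in $C^{\gamma,\gamma/2}$ for every $0<\gamma<\alpha$.*

*(d) The Navier–Stokes system with these data has a solution in $C^{\alpha,\alpha/2}$ on some interval $[0,T']$, $T'>0$, if and only if $\langle g\rangle_\alpha$ is finite on some such interval.*

*Proof.* (a) In a $C^2$ domain, the gradient of the Neumann solution is bounded by the Dini norm of its data. This is the classical single-layer estimate also used in [CK, §3]. Apply it to $g(t)-g(s)$, which has mean zero.

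(b) The global form of (F2) bounds the oscillation of a Neumann solution by the supremum of its data. Hence

$$
|\nabla h(x,t)-\nabla h(x,s)|\le C\delta(x)^{-1}\|g(t)-g(s)\|_\infty .
$$

(c) In a $C^1$ domain, $\mathbb P$ is bounded on $L^q$ for $1<q<\infty$ [FMM]. By Lemma 7 and the mean value property,

$$
|\nabla h(x,t)-\nabla h(x,s)|\le C\delta(x)^{-n/q}|t-s|^{\alpha/2}.
$$

Take $n/q=\alpha-\gamma$ and apply Theorem 1 with exponent $\gamma$.

(d) Necessity follows from (1.6) with $F-u\otimes u$ in place of $F$. For sufficiency, map $v$ to the solution of (1.1) with $F-v\otimes v$ in place of $F$. By (1.3) and (1.5), for small $T'$ this map is a contraction of a large ball of $C^{\alpha,\alpha/2}(\overline\Omega\times[0,T'])$ into itself. ∎

By (a) and (1.3), Theorem 1 contains the existence result and the estimate of [CK].

In the following examples $u_0=0$, $F=0$, and $(r,\vartheta)$ are polar coordinates.

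**Example 1: condition (1.2) is not necessary.** In the unit disc take $\phi=g\nu$, where

$$
g=\sum_{j\ge0}2^{-j\alpha}\sin(4^jt)\cos(2^j\vartheta)\in C^{\alpha,\alpha/2}.
$$

The Neumann solution with data $\cos(2^j\vartheta)$ has gradient bounded by $1$. Hence $\langle g\rangle_\alpha<\infty$, and $u\in C^{\alpha,\alpha/2}$.

Condition (1.2), with $s=0$, would force the coefficient of $\cos(2^j\vartheta)$ in $g(\cdot,4^{-j})$ to be $o(2^{-j\alpha})$. This coefficient equals $2^{-j\alpha}\sin1$. So (1.2) fails for every Dini modulus.

**Example 2: the criterion is not automatic.** In the disc take $\phi=g\nu$, where

$$
g=\sum_{j\ge0}2^{-j\alpha}\big(1-\cos(4^jt)\big)\sum_{i=1}^{2^j}\frac{\sin i\vartheta}{i}.
$$

The inner sums are uniformly bounded and have Lipschitz constants at most $2^j$. So $g\in C^{\alpha,\alpha/2}$.

On the ray $\vartheta=0$, all terms in the series for $\partial_\vartheta h$ are nonnegative. At $r=1-2^{-j}$ and $t=4^{-j}$, the $j$th term is at least $cj2^{-j\alpha}$. Thus $\langle g\rangle_\alpha=\infty$ and $u\notin C^{\alpha,\alpha/2}$. This gives a short proof of the negative result of [CK].

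**Example 3: a corner costs a power.** Let $\Omega=\{0<r<1,\ 0<\vartheta<3\pi/2\}$. Let $\Phi=(\cos\frac{2\vartheta}3-\cos2\vartheta)\,\nu$ on the arc, and $\Phi=0$ on the two radii. Both $\Phi$ and $\Phi\cdot\nu$ are Lipschitz on $\partial\Omega$. The Neumann solution with data $\Phi\cdot\nu$ is

$$
h_\Phi=\tfrac32r^{2/3}\cos\tfrac{2\vartheta}3-\tfrac12r^2\cos2\vartheta ,
$$

and $\sup_{\{\delta\ge\rho\}}|\nabla h_\Phi|\asymp\rho^{-1/3}$ for small $\rho$.

Take $0<\alpha\le\frac12$ and $\phi=a(t)\Phi$, with $a\in C^{\alpha/2}$ and $a(0)=0$. Then (1.2) holds. But Theorem 1 shows that a solution in $C^{\alpha,\alpha/2}$ exists if and only if

$$
a\in C^{\alpha/2+1/6}([0,T]).
$$

So in Lipschitz domains (1.2) is not sufficient, even for data that vanish near the re-entrant corner.

**The range of exponents.** At a re-entrant corner of a polygon there is a bounded stationary solution $v$, with zero boundary values and bounded force, that behaves like $r^\lambda$. Here $\lambda\downarrow\frac12$ as the angle tends to $2\pi$ [Da]. The field $u=tv$ has zero initial and boundary data and a bounded force, but it is not in $C^\alpha$ for $\alpha>\lambda$. Hence $0<\alpha\le\frac12$ is the largest range valid for all planar Lipschitz domains.
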